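\documentclass[twocolumn,prl]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Complete switching of intrinsic localized modes in a 1-D antiferromagnet by a weak uniform field}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
One linearly polarized uniform field is proved to switch an open, weakly damped antiferromagnetic chain, with an even number of classical spins, between any two states that have no parallel neighbors. The numbers, positions and amplitudes of intrinsic localized modes can therefore all be prescribed, at any exchange strength and without defects. A field proportional to the damping suffices, and no smaller order does. For an arbitrary finite Heisenberg lattice we determine exactly which pairs of states can be connected.
\end{abstract}

\maketitle

A nonlinear lattice can hold energy on a few sites even when it has no defects. Such intrinsic localized modes (ILMs) \cite{takeno,mackay,flach} decay unless their losses are replaced, but they persist once locked to a continuous wave (cw) driver. The layered antiferromagnet (C$_2$H$_5$NH$_3$)$_2$CuCl$_4$ behaves as a 1-D chain of classical spins \cite{lai}, and its locked ILMs have been counted through steps in the four-wave mixing emission \cite{sato_nature,sato_prb}. Wrubel, Sato and Sievers \cite{wrubel} switched a single ILM on and off in this crystal by sweeping the temperature around a hysteresis loop, and varied the amplitude by modulating the driver power. The positions of the modes were not controlled.

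Switching has since been traced to bifurcations in cantilever arrays \cite{sato_pre}, and the number of solitons in an optical resonator can be reduced one at a time by tuning the pump \cite{guo}. ILM positions have been controlled by local means, such as a laser-induced impurity \cite{sato_epl,sato_imp} or the modulation of one bond \cite{araki}. Controllability theorems for the Landau-Lifshitz equation have used space-dependent fields \cite{biswas,jiao}. For lossless qubit chains the power of uniform fields is understood \cite{lloyd,hu}, although hidden obstructions arise on other graphs \cite{gargiulo}. To our knowledge it has remained open how much control a weak uniform field gives over a damped nonlinear spin lattice.

In this Letter we answer that question for classical spins with Heisenberg exchange and quadratic anisotropy. First, we identify the only obstruction to switching and show that it is absent for the ILMs of an even open chain. Second, we show that every allowed transition can be made with a field of the same order in the damping as the field needed just to keep an ILM locked. No weak-coupling, envelope or rotating-wave approximation is made.

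Two earlier ideas underlie the proof. Recurrence and a Lie bracket condition make a conservative system controllable by arbitrarily weak forces \cite{lobry}, but that argument gives no relation between force and damping. Growth of the volume of the reachable set does tolerate a small compressibility, as is known for controls that act in every direction \cite{cardaliaguet,burago}. Here one scalar field must act on $2N$ coordinates, and the bracket condition fails on invariant submanifolds. The new step is a volume inequality that survives both difficulties.

We use the classical spin description of Ref.~\cite{lai} with Landau-Lifshitz damping $\alpha$. In dimensionless units, $N$ unit spins obey
\begin{align}
\dot{\mathbf S}_n&=-\mathbf S_n\times\mathbf B_n-\alpha\,\mathbf S_n\times(\mathbf S_n\times\mathbf B_n),\label{llg}\\
\mathbf B_n&=-\sum_{m\ne n}J_{nm}\mathbf S_m-\nabla Q(\mathbf S_n)+h(t)\,\mathbf e .\nonumber
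\end{align}
The anisotropy $Q$ is a quadratic form and $\mathbf e$ is a fixed unit vector. The exchange matrix is arbitrary. The ideal antiferromagnetic chain has $J_{n,n\pm1}=J>0$ and free ends. We write $\xi,\eta$ for points of the phase space $M=(S^2)^N$ and $|R|$ for the volume of a set, normalized so that $|M|=1$.

Take spin components $x,y,z$ with $z$ along $\mathbf e$, and put $w=x+iy$. On the unit sphere
\begin{equation}
Q=Q_0(z)+\mathrm{Re}\,(a\,zw+b\,w^2).\label{aniso}
\end{equation}
We call the polarization \emph{oblique} if $ab\ne0$. For a biaxial crystal this excludes only five axes: the three principal axes and the two normals to the circular sections of $Q$. For a uniaxial crystal it means that $\mathbf e$ is neither parallel nor perpendicular to the axis.

A uniform field has one evident limitation. For a partition $P$ of the sites into classes, let $\Delta_P$ be the set of states in which all spins of each class coincide. As in network theory \cite{stewart}, call $P$ \emph{balanced} if, for any two distinct classes $A$ and $A'$, the sum $\sum_{m\in A'}J_{nm}$ is the same for every $n\in A$. All spins of a class then feel the same torque, so $\Delta_P$ is invariant. Conversely, if the exchange torque is tangent to $\Delta_P$ on an open subset of it, varying the spin of each $A'$ shows that $P$ is balanced.

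An intersection of invariant sets $\Delta_P$ is another such set. Each state therefore lies in a smallest balanced $\Delta_P$, and we call that $P$ its \emph{type}. A state is \emph{free} if its type is the partition into single sites. Equation (\ref{llg}) maps each balanced $\Delta_P$ onto itself, so no uniform field of any strength can change the type. Our main result is that nothing else restricts switching.

\medskip\noindent\textbf{Theorem.} \emph{Fix the lattice, an oblique polarization and a time $\tau>0$. There is a constant $K$ with the following property. For every compact set $\mathcal S$ of states of one type there are $H_0,C>0$ such that, whenever $\alpha\ge0$, $H>0$ and}
\begin{equation}
K\alpha\le H\le H_0 ,\label{main}
\end{equation}
\emph{any $\xi\in\mathcal S$ can be steered exactly to any $\eta\in\mathcal S$ by a smooth field with $|h|,|\dot h|\le H$. The duration can be any multiple of $\tau$ that exceeds $CH^{-1}\ln(1/H)$.}

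\emph{Conversely, let $J_{nm}$ be symmetric, let $\alpha\le1$, and let $\eta$ have higher energy than $\xi$. A field of amplitude $H$ that steers $\xi$ to $\eta$ has $H\ge c\alpha$ and lasts at least $c/H$, where $c>0$ depends only on the lattice and the two energies.}
\medskip

The types of the ideal chain are easily found. Suppose that no two neighboring spins of a state are exactly parallel. Then no class of its type contains two neighbors, so the members of a class have equal numbers of neighbors in every class. The class of site 1 must be $\{1\}$ or $\{1,N\}$. Moving inward one neighbor at a time forces the classes to be $\{n\}$ for all $n$, or $\{n,N+1-n\}$ for all $n$. For even $N$ the second case is excluded, because it joins the two central sites.

Thus \emph{in an even chain every state without parallel neighbors is free}. This includes both N\'eel states and any arrangement of ILMs on them that keeps neighbors nonparallel. For odd $N$ the mirror-symmetric states among these form one type and the others are free.

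We begin the proof with the converse. The energy is $E=\sum_{n<m}J_{nm}\mathbf S_n\cdot\mathbf S_m+\sum_nQ(\mathbf S_n)$. Let $\mathbf T_n$ be $\mathbf S_n\times\mathbf B_n$ at $h=0$, and let $T^2=\sum_n|\mathbf T_n|^2$. Equation (\ref{llg}) gives
\begin{align}
\dot E&=-\alpha T^2-h\sum_n\mathbf T_n\cdot(\mathbf e+\alpha\,\mathbf S_n\times\mathbf e)\nonumber\\
&\le T\,(\sqrt{2N}\,H-\alpha T).\label{energy}
\end{align}
Choose a regular value of $E$ between $E(\xi)$ and $E(\eta)$. On that level $T\ge T_0>0$, and the level cannot be crossed upward if $\sqrt{2N}H<\alpha T_0$. The bound on the duration follows from $\dot E\le\sqrt{2N}H\max T$. Averaging Eq.~(\ref{energy}) also shows that a periodic state requires $H\ge\alpha\langle T^2\rangle^{1/2}/\sqrt{2N}$. Even holding an ILM of fixed amplitude therefore takes a field of order $\alpha$.

For the direct statement it is enough to treat free states. On a balanced $\Delta_P$, Eq.~(\ref{llg}) keeps its form, with one spin per class and couplings $\sum_{m\in A'}J_{nm}$. The free states of this smaller system are the states of type $P$. Its couplings need not be symmetric, but the argument will not use symmetry. There are finitely many types, so one $K$ serves for all of them. The set $\Omega$ of free states is the complement of finitely many closed submanifolds of codimension at least two. It is open and connected, and $|\Omega|=1$.

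The first task is to find the directions in which the field can act. Write the undamped equation as $\dot\xi=X+hY$, and let $\mathfrak g$ be the Lie algebra generated by the fields $\mathrm{ad}_X^kY$, $k\ge0$. We claim that $\mathfrak g$ spans the tangent space at every point of $\Omega$.

For a polynomial $f$ on the sphere, let $V_f$ move every spin according to $\dot{\mathbf S}_n=\mathbf S_n\times\nabla f(\mathbf S_n)$. Up to sign, commutators of these fields correspond to the Poisson bracket $\{f,g\}=\mathbf S\cdot(\nabla f\times\nabla g)$. We have $Y=-V_z$ and $X=X_J+V_Q$. The exchange part $X_J$ is rotationally invariant and so commutes with $Y$. Hence the complexified Lie algebra $\mathcal A$ of those $f$ with $V_f\in\mathfrak g$ contains $z$ and $\{z,Q\}$.

Since $\{z,w\}=-iw$, the terms $zw$, $z\bar w$, $w^2$ and $\bar w^2$ of Eq.~(\ref{aniso}) are eigenfunctions of $\{z,\cdot\}$ with distinct nonzero eigenvalues. For oblique $\mathbf e$ each of them therefore lies in $\mathcal A$. Using $\{p(z)w,q(z)\bar w\}=i[(1-z^2)pq]'$, we obtain in turn
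\begin{align}
\{zw,z\bar w\}&=2i(z-2z^3),\nonumber\\
\{z^3,zw\}&=-3iz^3w,\nonumber\\
\{zw,\bar w^2\}&=2i(1-3z^2)\bar w,\label{brackets}\\
\{z^3w,\bar w^2\}&=2i(3z^2-5z^4)\bar w,\nonumber\\
\{z^3,(1-3z^2)\bar w\}&=3i(z^2-3z^4)\bar w .\nonumber
\end{align}
The last three are linearly independent, so their span contains $\bar w$. Thus $\mathcal A$ contains $x$, $y$ and $z$ and is closed under infinitesimal rotations. From $\{zw,w^\ell\}=-i\ell w^{\ell+1}$ it contains every $w^\ell$, and hence every spherical harmonic. All the $V_f$ belong to $\mathfrak g$.

Polynomials can be given arbitrary gradients at distinct points. If the coincident spins of a state form exactly the classes of $P$, the $V_f$ therefore span the tangent space of $\Delta_P$ there. In particular $\mathfrak g$ has full rank wherever all spins differ.

Coincident spins are separated by the exchange. The algebra $\mathfrak g$ is closed under brackets with $X$ and with the $V_f$, and so with $X_J$. These fields are analytic, so their flows preserve the rank of $\mathfrak g$. In the orbit of $\xi\in\Omega$ under the flows of $X_J$ and the $V_f$, choose a point with the greatest number of distinct spins, and let $P$ record its coincidences. The $V_f$ carry this point over an open piece of $\Delta_P$. By maximality $X_J$ cannot split a class there, so it is tangent to $\Delta_P$, and $P$ is balanced. Then the whole orbit lies in $\Delta_P$. Because $\xi$ is free, $P$ consists of single sites, and the claim follows.

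We now restore the damping, allowing either sign of $\alpha$ for later use. A \emph{waveform} is a smooth function $u$ with compact support in $(0,\tau)$, and $\|u\|=\max(\sup|u|,\sup|\dot u|)$. Let $\Phi_u$ be the evolution over the time $\tau$ under $h=u$. The states reachable in one step from a set $R$ form
\[
R^+=\bigcup_{\|u\|\le H}\Phi_u(R).
\]
The central estimate is that, for some $c_0>0$,
\begin{equation}
|R^+|\ge(1+c_0H)\,|R|\label{growth}
\end{equation}
for all open $R$ with $|R|\le1/2$, whenever $0<H\le c_0$ and $|\alpha|\le c_0H$.

Suppose that this fails. Then there are $\epsilon_j\to0$, $H_j\le\epsilon_j$, $|\alpha_j|\le\epsilon_jH_j$ and nonempty open sets $R_j$ with $|R_j|\le1/2$ and $|R_j^+|\le(1+\epsilon_jH_j)|R_j|$. We show in three stages that these sets are almost invariant under a large group, that they cannot concentrate near the states that are not free, and that they must then fill $M$.

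The undamped motion preserves volume, so $\Phi_u$ has Jacobian $1+O(|\alpha_j|)$. Each $\Phi_u(R_j)$ with $\|u\|\le H_j$ thus fills $R_j^+$ up to a volume $O(\epsilon_jH_j)|R_j|$. The map $G_u=\Phi_0^{-1}\circ\Phi_u$ consequently obeys $|G_uR_j\,\triangle\,R_j|=O(\epsilon_jH_j)|R_j|$, where $\triangle$ is the symmetric difference. A product $g_j$ of $O(1/H_j)$ such maps has Jacobian $1+O(\epsilon_j)$, and the triangle inequality gives
\begin{equation}
|g_jR_j\,\triangle\,R_j|=O(\epsilon_j)\,|R_j| .\label{almost}
\end{equation}
These products are not physical evolutions. They serve only to test the sets $R_j$.

Let $Y^s$ be the pullback of $Y$ by the time-$s$ flow of $X$, and put $Y_u=\int_0^\tau u(s)Y^s\,ds$. For a fixed waveform $u$ and $t$ in a bounded range, choose a constant $L\ge|t|\,\|u\|$. Since $|\alpha_j|\le H_j$, first-order perturbation theory gives, in local coordinates,
\[
G_{H_jtu/L}=\mathrm{id}+(H_jt/L)\,Y_u+O(H_j^2),
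\]
and the same holds for derivatives in $t$ and $\xi$. The $\lfloor L/H_j\rfloor$-th power of this map is an Euler approximation to the flow $\exp(tY_u)$. It converges to that flow in $C^1$, jointly in $t$ and $\xi$. Every finite product
\begin{equation}
g(\mathbf t)=\exp(t_mY_{u_m})\cdots\exp(t_1Y_{u_1})\label{product}
\end{equation}
is therefore a $C^1$ limit of maps $g_j(\mathbf t)$ that satisfy Eq.~(\ref{almost}), uniformly for bounded $\mathbf t$. These maps preserve every balanced $\Delta_P$.

The $k$th derivative of $Y^s$ at $s=0$ is $\mathrm{ad}_X^kY$. Letting $u$ approximate derivatives of a delta function shows that each element of $\mathfrak g$ is a $C^\infty$ limit of elements of the Lie algebra generated by the $Y_u$. That algebra thus also has full rank on $\Omega$.

For the second stage, let $\mu_j$ be the uniform probability measure on $R_j$, and pass to a subsequence with weak limit $\mu$. We show that $\mu(\Omega)=1$ by adapting an idea of Furstenberg \cite{furstenberg}: shears and rotations have no common invariant distribution of directions.

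Suppose that $\mu(\Delta_P)>0$ for a balanced $\Delta_P\ne M$. Blow up $M$ along $\Delta_P$, that is, replace each point of $\Delta_P$ by its sphere of normal directions. The result is a compact manifold with boundary. Diffeomorphisms that preserve $\Delta_P$ extend to it through their derivatives, and $C^1$ convergence of the maps gives uniform convergence of the extensions. Along a further subsequence the $\mu_j$ converge on this manifold.

By Eq.~(\ref{almost}) the limit is invariant under every $\exp(tY_u)$. So is its restriction $\nu$ to the boundary, which has mass $\mu(\Delta_P)$. Invariance under the flow of a field $Z$ means that $\int Z\varphi\,d\nu=0$ for all smooth $\varphi$. This condition passes to sums, commutators and $C^\infty$ limits. Hence $\nu$ is invariant under the flow of every $V_f$.

A normal direction is represented by spin displacements $\mathbf v_n$ that are not all equal within the classes. For some pair $n,m$ in one class, the set where $\mathbf v_n\ne\mathbf v_m$ has positive $\nu$ measure, and the $V_f$ preserve this set. Map it to the point $\mathbf S_n$ together with the direction of $\mathbf v_n-\mathbf v_m$. We obtain a finite nonzero measure on the unit tangent bundle of $S^2$ that is invariant under the flows of all polynomials $f$. Invariance under rotations makes it uniform. But the flow of $f=z^2$ shears the tangent planes, and a shear does not preserve the uniform distribution of directions. This contradiction proves $\mu(\Omega)=1$.

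For the third stage, choose $\xi_*\in\Omega$ in the support of $\mu$, and let $\eta\in\Omega$ be arbitrary. The $Y_u$ generate a Lie algebra of full rank on the connected set $\Omega$. The Chow-Rashevskii and orbit theorems \cite{sussmann} then provide a product (\ref{product}) and a value $\mathbf t_*$ such that $g(\mathbf t_*)\xi_*=\eta$ and the derivative with respect to $\mathbf t$ is onto. Let $2N$ suitable components of $\mathbf t$ vary in a small ball $\mathcal B$, and fix the rest.

By the $C^1$ convergence and the inverse function theorem, there are neighborhoods $U$ of $\xi_*$ and $W$ of $\eta$ with the following property. For all large $j$ and all $\xi\in U$, the map $\mathbf t\mapsto g_j(\mathbf t)\xi$ covers $W$ and has Jacobian at most a constant $C_1$. Integrating over $\xi$ and using Eq.~(\ref{almost}),
\begin{align*}
\mu_j(U)\,|W\setminus R_j|&\le C_1\int_{\mathcal B}\mu_j\{\xi:g_j(\mathbf t)\xi\notin R_j\}\,d\mathbf t\\
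&=O(\epsilon_j).
\end{align*}
Since $\liminf\mu_j(U)>0$, it follows that $|W\setminus R_j|\to0$. Finitely many such $W$ cover a compact subset of $\Omega$ of volume $3/4$. This contradicts $|R_j|\le1/2$ and proves Eq.~(\ref{growth}).

To start the growth from a single point we use a result of Sontag \cite{sontag}. For an analytic system whose algebra $\mathfrak g$ has full rank, and for any initial point and duration, there is a smooth control at which the derivative of the end point with respect to the control is onto. This property survives small $L^1$ changes, so the control and its variations can be taken to be waveforms. Given $\xi_0\in\Omega$, choose such a control $u_*$ for $\alpha=0$, with variations $u_1,\dots,u_{2N}$ that span the tangent space. Let $\Lambda(s,\alpha,\xi)$ be the Jacobian at $\mathbf r=0$ of
\begin{equation}
\mathbf r\mapsto\Phi_{su_*+\sum_ir_iu_i}(\xi).\label{seed}
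\end{equation}

The function $\Lambda(s,0,\xi_0)$ is analytic in $s$ and is nonzero at $s=1$. Some derivative $\partial_s^k\Lambda$ is therefore bounded away from zero near $(0,0,\xi_0)$. Take the $k$th finite difference in $s$, with a step proportional to $H$. For small $H$ and all $(\alpha,\xi)$ near $(0,\xi_0)$, this yields an $s$ with $\|su_*\|\le H/2$ and $|\Lambda|\ge c_1H^k$. The first and second derivatives of the map (\ref{seed}) are bounded. On a ball $|\mathbf r|<c_2H^{k+1}$ it is thus one-to-one with Jacobian at least $c_1H^k/2$, and the waveform has norm at most $H$. By compactness there are $d$ and $H_0\le\min(c_0,1/2)$ such that, for $|\alpha|\le H\le H_0$, one step from any $\xi\in\mathcal S$ reaches an open set of volume at least $H^d$.

Now put $K=1/c_0$. By Eq.~(\ref{growth}), the set reachable from $\xi$ has volume greater than $1/2$ after $O(H^{-1}\ln(1/H))$ steps. It stays above $1/2$ afterwards, as one sees by applying Eq.~(\ref{growth}) to an open subset of volume $1/2$. The substitution $\mathbf S_n(t)\to-\mathbf S_n(-t)$, $h(t)\to-h(-t)$ changes only the sign of $\alpha$ in Eq.~(\ref{llg}), and it preserves volume and type. The same conclusion therefore holds for the set of states from which $\eta$ can be reached. Two sets of volume greater than $1/2$ must meet. Joining the two fields at a common point completes the proof of the theorem.

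The application to locked ILMs is immediate. Consider any states of the even chain that are locked to a cw driver of period $\tau$, and whose neighboring spins stay a finite angle apart as $\alpha\to0$. For small $\alpha$, take $H=K\alpha$. The field of the theorem replaces the driver for a whole number of periods. It leaves the chain exactly on the chosen locked state and in phase with the driver. Any number of ILMs can be created, removed or moved in one operation, at fixed temperature, and no hysteresis loop has to be followed. The field is optimal up to a constant factor, and the switching time up to a logarithm.

Such locked states can be exhibited explicitly. Take $Q=-D\zeta^2$, where $\zeta$ is the easy-axis component and $D>0$. Let $h=\kappa\alpha\sin\omega t$ with $\omega=2D\cos\theta$ and $2/3<\cos\theta<1$. Assume $\kappa e_\perp>2\omega\sin\theta$, where $e_\perp$ is the length of the transverse part of $\mathbf e$.

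At $J=\alpha=0$, let spin $m$ precess at the angle $\theta$ from its N\'eel direction while the others rest. Over the period $\tau=2\pi/\omega$ this orbit has a double Floquet multiplier 1, which forms a Jordan block because the frequency varies with $\theta$. The other multipliers are the nonreal pair $\exp(\pm2\pi i/\cos\theta)$, repeated $N-1$ times. The orbit therefore continues to an ILM at small $J$ \cite{mackay}. By Eq.~(\ref{energy}), the energy gained per period at relative phase $\psi$ is $\alpha F(\psi)$ to first order, where at $J=0$
\[
F(\psi)=\pi\sin\theta\,(\kappa e_\perp\cos\psi-2\omega\sin\theta).
\]
This has two simple zeros of opposite slope, which persist for small $J$. By the subharmonic Melnikov method \cite{gh}, each gives a locked orbit for small $\alpha$. The two multipliers near 1 are $1\pm(\alpha\beta F')^{1/2}+O(\alpha)$ with a fixed $\beta\ne0$. We choose the zero for which they are complex conjugates.

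Stability follows from the symplectic form $\sigma=\sum_n\sigma_n$, where $\sigma_n$ is the area form of spin $n$. Only the damping changes $\sigma$, and for an isolated undriven spin it has divergence $\alpha D(2-6\zeta^2)$. At the locked orbit, one period thus pulls $\sigma$ back to
\[
\sigma-\alpha\Big[\sum_n\gamma_n\sigma_n+o(1)\Big],\quad\gamma_n=\tau D(6\zeta_n^2-2)>0,
\]
where $o(1)$ vanishes as $J,\alpha\to0$. On the invariant plane of the two multipliers near 1, this gives $|\lambda|^2=1-\alpha[\gamma_m+o(1)]$. The resting spins all sit at energy minima, so $i\sigma(v,\bar v)$ is definite on each of the other two unperturbed eigenspaces. Evaluating the pullback on an eigenvector $v$ and its conjugate gives $|\lambda|^2=1-\alpha[4D\tau+o(1)]$ for those multipliers. The locked ILM is asymptotically stable, and so, by the last argument, is the small response about the N\'eel state.

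In all these states the sign of $\zeta_n$ alternates, so the theorem applies. For fixed small $J$ and all sufficiently small $\alpha$, a stable locked ILM can be switched on at any chosen site, moved to any other, or switched off. Its amplitude is selected by $\omega$. Small $J$ is needed only for this example and not for the theorem.

Reference~\cite{wrubel} raised the question of how an ILM forms in a steady uniform field, and suggested that sample inhomogeneity is involved. The classification by type shows how little is needed in principle. On a perfect even ring the two sublattices form a balanced partition. Starting from the exact N\'eel state, no uniform field can then localize any energy, and a uniform change of the anisotropy does not help. Cutting a single bond makes the N\'eel state free. The two ends of an otherwise perfect chain are enough to give access to every site.

The theorem has limits. It proves that the waveform exists but does not construct it or bound its sensitivity to errors. We have no estimate of how $K$, $C$ and $H_0$ depend on $N$, so the power needed for a macroscopic crystal is not predicted. The model omits the spin heating and the shape-dependent dipolar field present in the experiment. It also leaves open which patterns of several ILMs a given cw driver can hold. Every pattern without parallel neighbors can be produced, whether or not it is stable.

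In summary, a weak uniform field connects two states of a damped anisotropic Heisenberg lattice if and only if they have the same type. For the even antiferromagnetic chain this extends the switching of a single ILM to exact control of the number, positions and amplitudes of the modes, with a field of the order of the locking threshold.

Because the exchange matrix is arbitrary, the same result holds for finite 2-D and 3-D magnets, including frustrated and bond-disordered ones. A version for anharmonic phonon lattices would require the analog of Eq.~(\ref{brackets}) and a treatment of their unbounded phase space. It would bear on the THz driving of polar crystals proposed in Ref.~\cite{wrubel}.

\end{document}
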